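\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\title{Counting pinned fronts and pulses in spatially periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
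In this paper, we prove a nonlinear variation-diminishing principle for the stationary cubic Gross-Pitaevskii and Allen-Cahn equations with a periodic potential of arbitrary size. If the potential has $N$ wells per period, then, up to symmetries, there are at most $N$ pulses of Morse index one and at most $2N$ fronts, counted with multiplicity. For potentials with one well per period, such as the sinusoidal optical lattice, it follows that the ground state is unique and nondegenerate at every depth and at every frequency in the semi-infinite gap, that all other positive solitons are unstable, and that there are exactly two black solitons, both nondegenerate. The proof rests on a maximum principle for the imaginary part of the action of complex broken solutions, whose boundary values at infinity turn out to be a multiple of the derivative of the potential. The same method shows that the pendulum $w''+(1+\mu\cos(x/\eps))\sin w=0$ has exactly two increasing connecting orbits per period, both transverse, for all $0<|\mu|<1$ and all $\eps>0$.
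\end{abstract}

\section{Introduction}

Let $T>0$ and let $W\in C^1(\R)$ be real-valued and $T$-periodic. We study front solutions to the defocusing equation
\begin{align}\label{def}
w''=W(x)w+2w^3
\end{align}
and pulse solutions to the focusing equation
\begin{align}\label{foc}
u''=W(x)u-2u^3 .
\end{align}
With $W=V+\omega$, they are the dark and bright solitons of frequency $\omega$ of the Gross-Pitaevskii equation with periodic potential $V$, a basic model for condensates in optical lattices and for light in periodic Kerr media~\cite{Pel}. Fronts of~\eqref{def} are also the pinned interfaces of a heterogeneous Allen-Cahn equation, cf.~\cite{BDK}.

A periodic medium allows such structures to rest only at certain positions. One would like to know how many of these there are, which are stable, and whether the pinned solutions are nondegenerate. Much of the theory takes the answers as hypotheses. Bengel and de Rijk~\cite{BdR} build multifronts, multipulses and orbitally stable soliton trains from nondegenerate primary solutions with prescribed spectral properties. The variational multibump theory assumes a weaker discreteness condition~\cite{CZR,MNT}. In this paper, we count the primary solutions and establish their nondegeneracy without any small parameter.

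\subsection{The case of small potentials}

If $W$ is a constant plus a small multiple of $V$, then the positions of fronts and pulses are, to leading order, the critical points of the Melnikov potential, which after scaling is the convolution $V*\sech^2$. The kernel $\sech^2$ is totally positive, so convolution with it does not increase the number of sign changes~\cite{Kar}. Hence, at this order, there are no more stable positions than $V$ has wells.

Other limiting regimes have been studied as well. In the semiclassical limit, each nondegenerate minimum of the potential carries a pulse of Morse index one~\cite{Oh}. Near a band edge, pulses exist at the symmetry points of an even potential~\cite{IW}. There the pinning force is exponentially small, and formal asymptotics and numerics predict that on-site pulses are stable and off-site pulses are unstable~\cite{PSK,HAY}. Rigorous formulas for exponentially small splittings involve Stokes constants, whose nonvanishing is a separate problem, see~\cite{BFGS,Gul}.

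Away from these limits, ground states~\cite{Pan} and dark solitons~\cite{TK} are known to exist. The uniqueness and nondegeneracy results for ground states in~\cite{MST,FIK} require an even potential which is monotone in $|x|$, and so exclude periodic media. For periodic potentials, nondegeneracy has been obtained after a generic perturbation, see~\cite{Bie} for a recent result in higher dimensions. We are not aware of an earlier proof of uniqueness or nondegeneracy of the ground state for all depths and frequencies, even for $V(x)=V_0\cos x$.

\subsection{Main results}

We show that the variation-diminishing property of the Melnikov integral holds exactly for the full nonlinear problem. We say that $W$ has $N$ \emph{wells} if $W'$ changes sign $2N$ times per period. Solutions are counted up to sign and translation by multiples of $T$. Let $\lambda_0$ be the bottom of the spectrum of $-\partial_x^2+W$, and let $W$ be nonconstant.

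\begin{Theorem}[Informal result for pulses]\label{t:ip}
Let $\lambda_0>0$. If $W$ has $N$ wells, then~\eqref{foc} has at most $N$ pulses of Morse index one, and thus at most $N$ ground states. If $N=1$, then the ground state is the only pulse of Morse index one, and it is nondegenerate.
\end{Theorem}

\begin{Theorem}[Informal result for fronts]\label{t:if}
Let $\lambda_0<0$. If $W$ has $N$ wells, then~\eqref{def} has at most $2N$ fronts with one zero, counted with multiplicity. If $N=1$, then there are exactly two. Both are nondegenerate, and their Morse indices are zero and one.
\end{Theorem}

The precise statements are Theorems~\ref{t:front} and~\ref{t:pulse}. No smallness, symmetry, analyticity or genericity is assumed. The bound in Theorem~\ref{t:ip} is attained for every $N$ in the semiclassical limit.

The proofs proceed as follows. For $X\in\R$ and $r\ge0$, we solve~\eqref{def} on each side of $X$ with the \emph{imaginary} boundary value $w(X)=\iu r$. Complex solutions typically blow up. However, there is exactly one suitable solution on each half-line which stays in a quadrant of the complex plane, and it exists for all $r$. Let $G(X,r)$ be the action of the resulting broken solution. In the case of fronts, $G(X,0)$ is the usual Peierls-Nabarro potential. We prove that $\Im G$ obeys a maximum principle and that
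\begin{align}\label{key}
\Im G(X,0)=0,\qquad \lim_{r\to\infty}\Im G(X,r)=\frac\pi2W'(X).
\end{align}
Each pinned solution forces sign changes of $\Im G$, and degenerate solutions force additional ones. The maximum principle carries these sign changes to $r=\infty$, where they become sign changes of $W'$. The size of the pinning force is never estimated, so it does not matter that it can be exponentially small.

Several ingredients are borrowed. Continuing invariant manifolds towards their complex singularities is Lazutkin's idea, see~\cite{GL}. The transport equation for a difference of generating functions was exploited by Sauzin~\cite{Sau}. In those works, both tools are used near an integrable limit. Our a-priori bounds employ the classical first-order form of the second Painlev\'e equation, which amounts to Bogomolny's completion of the square. The count of nodal domains is of the type familiar from Rad\'o's lemma on harmonic functions.

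\subsection{Application to benchmark models}

For potentials with one well, our theorems supply the primary solutions required in~\cite{BdR} at arbitrary depth. For the focusing Gross-Pitaevskii equation we find that the ground states form a single analytic branch across the semi-infinite gap, that this branch contains an orbitally stable soliton of every mass, and that all positive solitons off the branch are unstable. For even potentials the branch is on-site, which proves the instability of off-site positive solitons at all frequencies and depths. In the defocusing case, we show that the black soliton of Morse index zero is always unstable. This settles part of a stability question left open in~\cite{BdR}. Finally, we carry the method over to the parametrically forced pendulum, a standard model for the splitting of separatrices~\cite{BFGS,GL}, and obtain transversality at all forcing frequencies.

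We do not treat finite spectral gaps or other powers. We also do not determine the sign of the Vakhitov-Kolokolov slope at every single frequency, nor the dynamical stability of the black soliton of Morse index one.

\paragraph*{Outline of paper.} After fixing notation in~\S\ref{s:setup}, we construct the complex half-line solutions in~\S\ref{s:half}. In~\S\ref{s:G} we prove~\eqref{key} and the maximum principle. Fronts and pulses are counted in~\S\ref{s:front} and~\S\ref{s:pulse}, and~\S\ref{s:app} contains the applications. Appendix~\ref{s:SL} recalls the required Sturm-Liouville theory.

\section{Notation and set-up}\label{s:setup}

Throughout~\S\ref{s:setup}--\S\ref{s:pulse} we assume:
\begin{itemize}
\item[\textbf{(H1)}] $W\in C^1(\R)$ is real-valued, $T$-periodic and nonconstant. The bottom $\lambda_0$ of the spectrum of $-\partial_x^2+W$ on $L^2(\R)$ is nonzero.
\end{itemize}
The number of wells $N=N(W)\ge1$ is the supremum of all $n$ for which $W'$ takes nonzero values of alternating sign at some points $x_1<\dots<x_{2n}<x_1+T$. The next assumption serves only to locate the solutions.
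\begin{itemize}
\item[\textbf{(H2)}] $W$ is even and nondecreasing on $[0,T/2]$.
\end{itemize}

\subsection{Fronts and pulses}

By~\cite[Theorems~2.1 and~2.4]{BHR}, equation~\eqref{def} has no bounded positive solution on $\R$ if $\lambda_0>0$. It has exactly one if $\lambda_0<0$, and this solution is $T$-periodic. We denote it by $v$, and we put $v=0$ if $\lambda_0>0$. In both cases $-\partial_x^2+W+6v^2$ is positive definite, since $-\partial_x^2+W+2v^2\geq0$ and either $\lambda_0>0$ or $\min v>0$.

\begin{Definition}
A \emph{front} is a real solution $\psi$ of~\eqref{def}, with $\lambda_0<0$, which has exactly one zero and converges to $\pm v$ as $x\to\pm\infty$. A \emph{pulse} is a real solution $\phi\in H^2(\R)\setminus\{0\}$ of~\eqref{foc}, with $\lambda_0>0$. The associated linearizations on $L^2(\R)$ are
\[
L=-\partial_x^2+W+6\psi^2,\qquad L=-\partial_x^2+W-6\phi^2 .
\]
The \emph{Morse index} is the number of negative eigenvalues of $L$. The solution is \emph{nondegenerate} if $L$ is invertible. A \emph{ground state} is a pulse which minimizes
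\begin{align}\label{quot}
\mathcal R(u)=\|u\|_{L^4}^{-4}\Big(\int_\R (u'^2+Wu^2)\,\de x\Big)^2,\qquad u\in H^1(\R)\setminus\{0\}.
\end{align}
\end{Definition}

Ground states exist~\cite{Pan}. They have Morse index one, because they minimize under a single constraint and $\langle L\phi,\phi\rangle<0$.

\subsection{Local families of solutions}\label{s:fam}

We consider complex-valued solutions of~\eqref{def}; the variable $x$ is always real. Write $\operatorname{dist}(w,x)=|w(x)-v(x)|+|w'(x)-v'(x)|$. The period map is holomorphic near its hyperbolic fixed point $(v(0),v'(0))$. The stable manifold theorem therefore yields the following facts.

First, there are $\delta,C,\nu>0$ such that $\operatorname{dist}(w,\cdot)\le\delta$ on $[x_1,\infty)$ implies $\operatorname{dist}(w,x)\le C\eu^{-\nu(x-x_1)}$ there. Second, a solution $w$ on $[X,\infty)$ converging to $v$ lies in a \emph{local family} $w(\cdot;c)$ of such solutions, which is holomorphic in $c\in\C$ near $0$ and has $w(\cdot;0)=w$. The family contains all solutions that are uniformly $C^1$-close to $w$. The derivative $j=\partial_cw(\cdot;0)$ spans the decaying solutions of the linearized equation, and we call it the \emph{Jacobi field}. If $w$ is real, the family can be chosen real for real $c$. The same holds at $-\infty$, and for decaying solutions of~\eqref{foc} if $\lambda_0>0$, since $w=\iu u$ transforms~\eqref{foc} into~\eqref{def}.

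\section{Complex solutions on half-lines}\label{s:half}

In this section, we solve the Dirichlet problem for~\eqref{def} with data in the closed quadrant $Q=\{z\in\C:\Re z\ge0,\ \Im z\ge0\}$. In terms of $w=a+\iu b$, the equation reads
\begin{align}\label{ab}
a''=(W+2a^2-6b^2)a,\qquad b''=(W+6a^2-2b^2)b .
\end{align}

\begin{Definition}
A solution $w=a+\iu b$ of~\eqref{def} on $[X,\infty)$ is \emph{admissible} if it takes values in $Q$, converges to $v$, and satisfies
\[
q_w(\eta):=\int_X^\infty\big(\eta'^2+(W+2a^2-6b^2)\eta^2\big)\de x\ge0\quad\text{for all real }\eta\in H^1_0(X,\infty).
\]
\end{Definition}

Regarding~\eqref{ab} as linear equations, we see that each of $a,b$ either vanishes identically or is positive on $(X,\infty)$. If $a\not\equiv0$, the condition on $q_w$ is automatic by Lemma~\ref{l:SL}. The quantities $J=ab'-a'b$ and $B=w'+w^2+\frac12W$ satisfy
\begin{align}\label{JB}
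J'=4ab|w|^2\ge0,\qquad B'=2wB+\tfrac12W'.
\end{align}
Since $J\to0$ at infinity, we have $J\le0$. Hence, unless $w\equiv0$, the function $\arg w\in[0,\frac\pi2]$ is nonincreasing on $(X,\infty)$, its derivative being $J/|w|^2$.

\begin{Theorem}\label{t:half}
For each $(X,z)\in\R\times Q$ there is exactly one admissible solution $w$ on $[X,\infty)$ with $w(X)=z$. It is real if $z$ is real. The function $w(X+\cdot)$ depends continuously on $(X,z)$ in the uniform $C^1$-norm. If $\Re w\not\equiv0$, the Jacobi field does not vanish at $X$.
\end{Theorem}

We prove existence by continuation in $z$. This requires the following a-priori bounds, which also control the limit $z\to\infty$ in~\S\ref{s:G}.

\begin{Lemma}\label{l:ap}
There are $C,\nu>0$, depending only on $W$, such that each admissible solution satisfies $|B|\le C$ on $[X,\infty)$ and
\[
|w(X+t)|\le C+\min\{|w(X)|,2/t\}\quad(0<t\le1),\qquad \operatorname{dist}(w,X+t)\le C\eu^{-\nu t}\quad(t\ge1).
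\]
\end{Lemma}

\begin{proof}
The function $y=\exp\int w$ has nondecreasing modulus and solves $y''=(B-\frac12W)y$. Suppose $|B-\frac12W|\le K$ on $[x-t,x]\subset[X,\infty)$. Expanding $y(x-t)$ and $y'(x-t)$ about $x$ and dividing by $y(x)$, we obtain
\begin{align}\label{ric}
|w(x)|\le 2/t+Kt/2,\qquad |w(x)|\le|w(x-t)|+Kt .
\end{align}

Assume that there are admissible $w_n$ with $M_n^2:=\sup|B_n|\to\infty$. Pick $x_n$ with $|B_n(x_n)|/M_n^2\to1$ and put
\[
\hat w_n(t)=M_n^{-1}w_n(x_n+t/M_n),\qquad \hat B_n(t)=M_n^{-2}B_n(x_n+t/M_n).
\]
By~\eqref{JB} and $a\geq0$ we have $|B_n|'\ge-\frac12|W'|$, so $|\hat B_n|\to1$ locally uniformly on $[0,\infty)$. By~\eqref{ric}, $\hat w_n$ is locally bounded on $(0,\infty)$, and then so is $\hat w_n'$. A subsequence converges to a $Q$-valued solution of $\hat w''=2\hat w^3$ on $(0,\infty)$. The function $\hat B=\hat w'+\hat w^2$ satisfies $|\hat B|=1$ and $\hat B'=2\hat w\hat B$. Thus $\hat w=\iu\hat b$, with $\hat b\ge0$ and $\hat b''=-2\hat b^3$ on a half-line. By concavity $\hat b=0$, contradicting $|\hat B|=1$. This proves the bound on $B$. By~\eqref{ric}, the bound on $w(X+t)$ follows, and $w,w'$ are uniformly bounded on $[X+1,\infty)$.

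It remains to find a uniform $t_1$ such that $\operatorname{dist}(w,\cdot)\le\delta$ on $[X+t_1,\infty)$. If there is none, we obtain admissible $w_n$ on $[X_n,\infty)$ for which the last point $x_n$ with $\operatorname{dist}(w_n,x_n)=\delta$ satisfies $x_n-X_n\to\infty$. We translate by multiples of $T$ so that $x_n\in[0,T]$. A subsequence converges to a bounded $Q$-valued solution $w\ne v$ on $\R$, which converges to $v$ at $+\infty$ and has $J\le0$. If $J(x_0)<0$, then $J\le J(x_0)$ on $(-\infty,x_0]$, which makes $\arg w$ unbounded. So $J\equiv0$, and hence $a\equiv0$ or $b\equiv0$. If $b\equiv0$, then $w$ is $0$ or $v$, and it must be $v$, a contradiction. If $a\equiv0$, then $v=0$. The condition $q_{w_n}\ge0$ passes to the limit. Testing it with $b\chi(\cdot/R)$, where $\chi$ is a cut-off function with $\chi(0)=1$, gives
\[
4\int_\R b^4\chi(x/R)^2\de x\le R^{-2}\int_\R b^2\chi'(x/R)^2\de x\to0\qquad(R\to\infty).
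\]
So $w=0=v$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:half}]
\emph{Uniqueness.} The difference $d=w_1-w_2$ of two admissible solutions with the same data solves $d''=(W+2\mu)d$, where $\mu=w_1^2+w_1w_2+w_2^2$. Testing with $\bar d$ gives $\int\Im\mu\,|d|^2=0$. Since $\Im\mu\ge(a_1+a_2)(b_1+b_2)$, we conclude that $d=0$, unless both solutions are real or both are imaginary. In the real case
\[
0\le q_{w_1}(d)+q_{w_2}(d)=-2\int(a_1+a_2)^2d^2,
\]
so $d=0$. In the imaginary case $e=(b_1-b_2)_+$ satisfies $0\le q_{w_1}(e)=-2\int(2b_1+b_2)e^3$. So $b_1\le b_2$, and equality follows by symmetry.

\emph{The Jacobi field.} Let $a\not\equiv0$ and $j(X)=0$. Then $\int(|j'|^2+(W+6w^2)|j|^2)=0$. The imaginary part forces $b\equiv0$. The real part then equals $q_w(\Re j)+q_w(\Im j)+4\int a^2|j|^2>0$, a contradiction. Clearly, $j(X)\neq0$ also holds for $w=v=0$.

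\emph{Existence and continuity.} By Lemma~\ref{l:ap}, admissible solutions with convergent data have a subsequence which converges in the stated sense, and the limit is admissible. Thus the set of attained data is closed, and continuity follows from uniqueness.

Fix $X$ and let $Z$ be the union of the interior of $Q$ and the point $v(X)$. This set is connected, and $v(X)$ is attained by $w=v$. We show that the attained points are open in $Z$. Let $w$ be admissible with $w(X)=z\in Z$. As $j(X)\ne0$, the local family provides, for each $\tilde z\in Z$ near $z$, a solution $\tilde w=\tilde a+\iu\tilde b$ near $w$ with $\tilde w(X)=\tilde z$. The Dirichlet operator $-\partial_x^2+W+6a^2-2b^2$ on $(X,\infty)$ is positive definite. Indeed, either $w=v$, or $b$ is a decaying solution without zeros in $[X,\infty)$ and Lemma~\ref{l:SL} applies. Positive definiteness persists for $\tilde w$, so $\tilde b\ge0$ by the same lemma. If $v=0$, the same argument gives $\tilde a\ge0$ and $q_{\tilde w}\geq 0$. If $v>0$, then $\inf a>0$, and so $\tilde a>0$. Hence $\tilde w$ is admissible.

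We conclude that all of $Z$, and then all of $Q$, is attained. The same continuation within the real solutions, along $(0,\infty)\cup\{v(X)\}$, shows that real data have real solutions.
\end{proof}

\section{The complex pinning potential}\label{s:G}

For $X\in\R$ and $r\ge0$, let $w_+$ be the admissible solution on $[X,\infty)$ with $w_+(X)=\iu r$. On $(-\infty,X]$ put $w_-(x)=-\overline{\tilde w(-x)}$, where $\tilde w$ is the admissible solution for the potential $W(-\,\cdot)$ with $\tilde w(-X)=\iu r$. Then $w_-$ solves~\eqref{def}, converges to $-v$, and has $w_-(X)=\iu r$. With $\ell[w]=\frac12(w'^2+Ww^2+w^4)$, we define the following functions of $(X,r)$:
\begin{gather*}
P_\pm=w_\pm'(X),\qquad\sigma_\pm=\Re P_\pm,\qquad S_\pm=\int_X^{\pm\infty}\big(\ell[w_\pm]-\ell[v]\big)\de x,\qquad H_\pm=-\Im S_\pm,\\
G=S_+-S_-,\qquad h=\Im G=H_--H_+ .
\end{gather*}
They are continuous and $T$-periodic in $X$, and $G$ is the action of the broken solution. We have $\sigma_\pm\ge0$, with equality precisely if $\Re w_\pm\equiv0$. The values of $\sigma_-$ and $H_-$ at $(X,r)$ are those of $\sigma_+$ and $H_+$ at $(-X,r)$ for the reflected potential. Put $\Lambda=\{(X,r):\sigma_->0,\ \sigma_+>0\}$.

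\begin{Theorem}\label{t:G}
Assume {\upshape(H1)}. Then $h(X,0)=0$, and the following assertions hold.
\begin{enumerate}
\item We have $h(X,r)\to\frac\pi2W'(X)$ uniformly as $r\to\infty$. Thus $h$ extends continuously to the compact cylinder $\mathcal C=(\R/T\Z)\times[0,\infty]$.
\item Near each point of $\Lambda$ we have $G=g\circ\zeta$, where $\zeta$ is a $C^1$-diffeomorphism onto its image in $\C$, and $g$ is holomorphic and nonconstant.
\item Each connected component of $\{h\ne0\}\subset\mathcal C$ meets the circle $r=\infty$.
\item If {\upshape(H2)} holds, then $h$ is odd in $X$ and $h\ge0$ for $X\in[0,T/2]$.
\end{enumerate}
\end{Theorem}

We first record the variation of the action. Along any local family, with $z=w(X)$ and $P=w'(X)$, integration by parts gives
\begin{align}\label{dS}
\de S_\pm=-P\,\de z+\big(\tfrac12P^2-\tfrac12Wz^2-\tfrac12z^4+\ell[v]\big)\de X .
\end{align}
We apply this at fixed $X$ in the interior of $Q$ and pass to the boundary by continuity. Since $w_\pm$ is real for $r=0$, we find
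\begin{align}\label{H}
H_\pm(X,r)=\int_0^r\sigma_\pm(X,s)\,\de s .
\end{align}

If $\lambda_0<0$, then $\sigma_\pm>0$ everywhere. If $\lambda_0>0$, we call a decaying solution $b\ge0$ of~\eqref{foc} on a half-line \emph{semistable} when the Dirichlet operator $-\partial_x^2+W-6b^2$ is nonnegative there. By Theorem~\ref{t:half}, $\sigma_\pm(X,r)=0$ holds precisely if there is a semistable solution on the corresponding half-line with $b(X)=r$. In that case $w_\pm=\iu b$.

\begin{Lemma}\label{l:fr}
Let $\lambda_0>0$. If $b$ is semistable with $b(X)=r$ and $0\le\tilde r\le r$, then there is a semistable $\tilde b\le b$ with $\tilde b(X)=\tilde r$. In particular, $H_\pm>0$ if and only if $\sigma_\pm>0$.
\end{Lemma}

\begin{proof}
Let $b_0=0$, and let $b_{n+1}$ be the decaying solution of $-b_{n+1}''+Wb_{n+1}=2b_n^3$ with $b_{n+1}(X)=\tilde r$. Since $\lambda_0>0$, the maximum principle gives $0\le b_n\le b_{n+1}\le b$. The limit $\tilde b$ solves~\eqref{foc}, and it is semistable because $\tilde b\le b$. The last claim follows from~\eqref{H}.
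\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:G}]
\emph{Boundary values at infinity.} We have the identity
\[
\ell[w]=\tfrac12B^2-\tfrac18W^2-\big(\tfrac13w^3+\tfrac12Ww\big)'+\tfrac12W'w .
\]
Applied to $w_+=a+\iu b$, it yields
\begin{align}\label{trace}
H_+(X,r)=\tfrac13r^3-\tfrac12W(X)r-\tfrac12\int_X^\infty\big(\Im (B^2)+W'b\big)\de x .
\end{align}
Let $X_n\to X$ and $r_n\to\infty$. By Lemma~\ref{l:ap}, a subsequence of the corresponding solutions $w_n$ converges in $C^1_{\mathrm{loc}}(X,\infty)$ to a $Q$-valued solution $w$. Write $w_n=y_n'/y_n$ with $y_n(X_n)=-\iu/r_n$ and $y_n'(X_n)=1$. Since $y_n''=(B_n-\frac12W)y_n$ has a uniformly bounded coefficient, we have, for $0\le t\le1$,
\begin{align}\label{y}
y_n(X_n+t)=-\iu/r_n+t+O(t^2/r_n+t^3),\qquad y_n'(X_n+t)=1+O(t/r_n+t^2).
\end{align}
Hence $w(X+t)=1/t+O(t)$, and $\arg w\to0$ as $t\downarrow0$. But $\arg w$ is nonnegative and nonincreasing, so \emph{the limit $w$ is real}. By Lemma~\ref{l:ap} and dominated convergence, $\int_{X_n}^\infty\Im (B_n^2)\to0$, and $\int_{X_n+t}^\infty b_n\to0$ for each $t>0$. By~\eqref{y}, $\Re y_n>0$ on $(X_n,X_n+t]$ for small $t$. Thus, with the principal argument,
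\[
\int_{X_n}^{X_n+t}b_n\,\de x=\arg y_n(X_n+t)+\frac\pi2=\frac\pi2+O(t^2)+o(1).
\]
As $b_n\ge0$ and $t$ is arbitrary, we obtain $\int_{X_n}^\infty W'b_n\to\frac\pi2W'(X)$. By~\eqref{trace}, periodicity and reflection,
\[
H_\pm(X,r)=\tfrac13r^3-\tfrac12W(X)r\mp\tfrac\pi4W'(X)+o(1)
\]
uniformly in $X$. This proves the first assertion. Together with Lemma~\ref{l:fr}, it shows that $\Lambda$ contains all points with large $r$, and that $\Lambda$ contains the vertical half-line above each of its points. So $\Lambda$ is connected.

\emph{Holomorphic structure.} Let $(X_0,r_0)\in\Lambda$. Both Jacobi fields are nonzero at $X_0$, so both local families can be parametrized by $(X,z)$ near $(X_0,\iu r_0)$. For $z=\iu r$ with $r\geq0$ they give $w_\pm$, by the continuity in Theorem~\ref{t:half}. In this way $P_\pm$ and $G$ extend to $C^1$-functions of $(X,z)$ which are holomorphic in $z$. With $P_0=\frac12(P_-+P_+)$, identity~\eqref{dS} gives
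\begin{align}\label{dG}
\de G=(P_--P_+)(\de z-P_0\,\de X).
\end{align}
So $G$ is constant along the solutions of $Z'=P_0(x,Z)$. Let $\zeta(X,r)$ be the value at $X_0$ of the solution with $Z(X)=\iu r$, and let $g(z)$ be the extension of $G$ at $X=X_0$. Then $G=g\circ\zeta$. At $(X_0,r_0)$ we have $\partial_r\zeta=\iu$ and $\partial_X\zeta=-P_0$, where $\Re P_0>0$. Hence $\zeta$ is a local diffeomorphism.

By the identity theorem, the set of points near which $G$ is constant is open and closed in $\Lambda$. If it were nonempty, $h$ would be constant on $\Lambda$. Then $W'$ would be constant, contrary to (H1). This proves the second assertion.

\emph{Maximum principle.} Suppose that a component $\Omega$ of $\{h>0\}$ does not meet $r=\infty$. Then $h|_\Omega$ attains its maximum at a point with $0<r<\infty$. At any such point $H_->0$, so $\sigma_->0$. Moreover, $0=\partial_rh=\sigma_--\sigma_+$. Hence the point lies in $\Lambda$, where $G$ is an open map. This is a contradiction. Components of $\{h<0\}$ are treated in the same way.

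Finally, under (H2), reflection shows that $h$ is odd in $X$, so it vanishes for $X=0$ and $X=T/2$. A component of $\{h<0\}$ between these lines could not reach $r=\infty$, since $W'\ge0$ there.
\end{proof}

We now turn the maximum principle into a counting device. A \emph{ray} is a simple arc $\gamma\colon[0,1]\to\R\times[0,\infty)$, with \emph{foot} $\gamma(0)=(X,r)$, such that $h$ vanishes on the segment $\{X\}\times[0,r]$ and has a fixed nonzero sign on $\gamma((0,1])$. We consider finite families of rays which are disjoint except for common feet, and in which distinct feet have distinct abscissae. They are ordered from left to right by their feet. Rays with the same foot are ordered clockwise, starting from the downward direction.

\begin{Lemma}\label{l:count}
If $\gamma_1,\dots,\gamma_{2n}$ are rays of alternating sign such that $\gamma_1,\dots,\gamma_{2n},\gamma_1+(T,0)$ are ordered from left to right, then $n\le N$.
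\end{Lemma}

\begin{proof}
By Theorem~\ref{t:G}, an initial piece of $\gamma_i$ can be prolonged to a simple arc in the strip $\R\times[0,\infty]$ on which $h$ keeps its sign, and which meets $r=\infty$ only at its endpoint $(x_i,\infty)$. Adding the segment below the foot, we obtain a cross-cut $\Gamma_i$ of the strip. Put $\Gamma_{2n+1}=\Gamma_1+(T,0)$. Because of the signs of $h$, consecutive cross-cuts are disjoint, except possibly for a common initial segment. By the Jordan curve theorem, they end in the order in which they start. Thus $x_1<\dots<x_{2n}<x_1+T$, and $W'(x_i)$ has the sign of $\gamma_i$.
\end{proof}

\section{Counting front solutions}\label{s:front}

The \emph{multiplicity} of a front is the intersection multiplicity along it of the unstable manifold of $-v$ and the stable manifold of $v$, which are analytic curves in the phase plane. It equals one precisely if the front is nondegenerate.

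\begin{Theorem}\label{t:front}
Assume {\upshape(H1)} and $\lambda_0<0$. Then there are at least two fronts whose zero lies in $[0,T)$, and the sum of their multiplicities is at most $2N$. If $N=1$, there are exactly two. Both are nondegenerate, and they have Morse indices zero and one. Under {\upshape(H2)}, their zeros are $T/2$ and $0$, respectively.
\end{Theorem}

\begin{proof}
By Theorem~\ref{t:half}, a front vanishing at $X$ consists of the real solutions $w_\pm$ with $r=0$. So fronts correspond to the zeros of
\[
F(X)=P_-(X,0)-P_+(X,0)=\partial_rh(X,0).
\]
Let $F(X_0)=0$, and take $g$ and $\zeta$ from the proof of Theorem~\ref{t:G} at $(X_0,0)$. Then $g$ is real on the real axis. The map $\zeta$ sends $r=0$ into the real axis and $r>0$ into the upper half-plane. By~\eqref{dG}, $g'$ is the difference of the two functions $z\mapsto P_\mp$ whose graphs are the invariant manifolds at $X_0$. So the multiplicity $m$ of the front is finite, and
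\[
g(z)=g(0)+cz^{m+1}+O(z^{m+2}),\quad c\in\R\setminus\{0\},\qquad F(X)=g'(\zeta(X,0))\,\Im\partial_r\zeta(X,0).
\]
In particular, $X_0$ is an isolated zero of $F$. The preimages under $\zeta$ of short segments in the directions $(i+\frac12)\pi/(m+1)$, $i=0,\dots,m$, are $m+1$ rays of alternating sign. The leftmost has the sign of $F$ just left of $X_0$, and the rightmost has the sign of $F$ just right of $X_0$. We discard the leftmost ray at each zero in $[0,T)$. The remaining rays alternate in sign cyclically, and their number is the sum of the multiplicities. By Lemma~\ref{l:count}, this sum is at most $2N$.

By~\eqref{dG}, the derivative of the periodic function $G(\cdot,0)$ is $-FP_0$, where $P_0>0$. So $F$ changes sign in both directions, and there are at least two fronts. If $N=1$, there are exactly two, each of multiplicity one, and $F'$ has opposite signs at them.

We compute the Morse index of a front $\psi$ vanishing at $X_0$. On both half-lines, the Dirichlet realization of $L$ is positive definite, since it exceeds the nonnegative operator $-\partial_x^2+W+2\psi^2$ by $4\psi^2$. Let $j\in H^1(\R)$ consist of the two Jacobi fields $j_\pm$, normalized by $j_\pm(X_0)=1$. With respect to the form of $L$, the function $j$ is orthogonal to all functions vanishing at $X_0$, and
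\[
\langle Lj,j\rangle=j_-'(X_0)-j_+'(X_0)=\partial_zP_--\partial_zP_+=g''(0).
\]
Since $F'(X_0)=-P_0g''(0)$, the Morse index is zero if $F'(X_0)<0$ and one if $F'(X_0)>0$. Under (H2), $F$ is odd and nonnegative on $[0,T/2]$, which gives the last claim.
\end{proof}

\section{Counting pulse solutions}\label{s:pulse}

\begin{Theorem}\label{t:pulse}
Assume {\upshape(H1)} and $\lambda_0>0$. Up to sign and translation by multiples of $T$, there are at most $N$ pulses of Morse index one. If $N=1$, there is exactly one. It is the ground state, and it is nondegenerate. Under {\upshape(H2)}, one of its translates is even.
\end{Theorem}

Unlike fronts, pulses are not detected at $r=0$, but on the boundary of the region where both $\sigma_\pm$ vanish. We show that each pulse of Morse index one produces a negative ray followed by a positive ray there. The nondegenerate and degenerate cases are treated in two separate lemmas.

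If a pulse $\phi$ changes sign, then $L$ is negative definite on the span of its positive and negative parts. So we may assume that a pulse of Morse index one is positive. By Lemma~\ref{l:SL}, the Jacobi field $j_\pm$ decaying at $\pm\infty$ has exactly one zero $\xi_\pm$. The restriction of $\phi$ to $[X,\infty)$ is semistable precisely for $X\ge\xi_+$, and its restriction to $(-\infty,X]$ precisely for $X\le\xi_-$. We have $\xi_+=\xi_-$ if and only if $\phi$ is degenerate. Moreover, $\xi_+\le\xi_-$. Otherwise $\phi$ would be nondegenerate, while the form of $L$ would vanish on the span of $j_-\mathbf 1_{x<\xi_-}$ and $j_+\mathbf 1_{x>\xi_+}$, which forces a second negative eigenvalue. We put $I_\phi=[\xi_+,\xi_-]$. By Lemma~\ref{l:fr}, $h$ vanishes on $\{X\}\times[0,\phi(X)]$ for $X\in I_\phi$.

\begin{Lemma}\label{l:nd}
Distinct positive pulses of Morse index one have disjoint intervals $I_\phi$. If $\phi$ is nondegenerate, there are a negative vertical ray with foot $(\xi_+,\phi(\xi_+))$ and a positive vertical ray with foot $(\xi_-,\phi(\xi_-))$.
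\end{Lemma}

\begin{proof}
Let $X\in I_\phi\cap I_{\tilde\phi}$ and, say, $\tilde\phi(X)\le\phi(X)$. By Lemma~\ref{l:fr} and the uniqueness of semistable solutions, $\tilde\phi\le\phi$ on $\R$. Equation~\eqref{foc} gives $\int\phi\tilde\phi(\phi^2-\tilde\phi^2)=0$, so $\phi=\tilde\phi$.

Now let $X=\xi_+<\xi_-$, and choose $j_+>0$ on $(X,\infty)$. If $b\ge0$ is a decaying solution of~\eqref{foc} on $[X,\infty)$, then $d=b-\phi$ satisfies $Ld=2d^2(b+2\phi)\ge0$. Hence
\[
0\le\int_X^\infty j_+Ld\,\de x=-j_+'(X)d(X),
\]
and $b(X)\le\phi(X)$. Therefore $H_+(X,r)>0$ for all $r>\phi(X)$. On the other hand, $j_-$ has no zero in $(-\infty,X]$. So the left local family contains real solutions with any value near $\phi(X)$ at $X$. They are positive and semistable, because the Dirichlet realizations of $-\partial_x^2+W-2\phi^2$ and $L$ on $(-\infty,X)$ are positive definite. Thus $H_-(X,r)=0$, and $h(X,r)<0$, for $r$ slightly larger than $\phi(X)$. The argument at $\xi_-$ is symmetric.
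\end{proof}

\begin{Lemma}\label{l:deg}
Let $\phi$ be a degenerate positive pulse of Morse index one, with $\ker L=\R j$ and $I_\phi=\{\xi\}$. Then there are three rays of alternating sign with foot $(\xi,\phi(\xi))$. If $\int_\R\phi j^3\,\de x=0$, there are four.
\end{Lemma}

\begin{proof}
Normalize $j'(\xi)=1$. Let $u_\pm(\cdot;c)$ be the local families of~\eqref{foc} through $\phi$ which decay at $\pm\infty$, with $\partial_cu_\pm(\cdot;0)=j$. For $X$ near $\xi$ we may use $p=u_\pm'(X;c)-\phi'(X)$ as the parameter, and write
\[
u_\pm(X;c)=\phi(X)+U_\pm(X,p).
\]
Here $U_\pm$ is $C^1$, holomorphic in $p$, and real for real $p$. It satisfies $U_\pm(X,0)=0$ and
\[
\partial_pU_\pm(X,0)=j(X)/j'(X)=(X-\xi)(1+o(1)).
\]
The second derivative $y=\partial_c^2u_\pm(\cdot;0)$ solves $Ly=12\phi j^2$. Testing with $j$ on the half-line gives
\begin{align}\label{beta}
U_\pm(\xi,p)=-\beta_\pm p^2+O(p^3),\qquad\beta_\pm=6\int_\xi^{\pm\infty}\phi j^3\de x>0,\qquad\beta_+-\beta_-=6\int_\R\phi j^3\de x .
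\end{align}

For $(X,r)$ near $(\xi,\phi(\xi))$, the solution $-\iu w_\pm$ belongs to the family $u_\pm$, by the continuity in Theorem~\ref{t:half}. Its parameter $p_\pm$ solves
\begin{align}\label{root}
U_\pm(X,p_\pm)=r-\phi(X),\qquad\Im p_\pm=-\sigma_\pm\le0 .
\end{align}
By Rouch\'e's theorem, the first equation has exactly two small roots. They are real or complex conjugate. We integrate~\eqref{dS} along the family at fixed $X$, starting from $p=0$, where the action is real. Since $P\,\de z=-(\phi'(X)+p)\,\de U_\pm$, we get
\begin{align}\label{Phi}
H_\pm(X,r)=\Im\Phi_\pm(p_\pm),\qquad\Phi_\pm(p)=\int_0^pU_\pm(X,\tilde p)\,\de\tilde p-(r-\phi(X))p .
\end{align}
By~\eqref{root}, $p_\pm$ is a critical point of $\Phi_\pm$.

We evaluate $h$ on the arcs
\[
\gamma_s(\eps)=\big(\xi+\eps s,\ \phi(\xi+\eps s)+\eps^2\big),\qquad0\le\eps\ll1,
\]
which are ordered from left to right by $s\in\R$. On $\gamma_s$ we have, locally uniformly in $\eta\in\C$ as $\eps\downarrow 0$,
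\begin{align}\label{scal}
\eps^{-3}\Phi_\pm(\eps\eta)\to\tfrac12s\eta^2-\tfrac13\beta_\pm\eta^3-\eta .
\end{align}
The critical points of the limit are simple and real if $s^2>4\beta_\pm$, and nonreal if $s^2<4\beta_\pm$. For small $\eps>0$ we thus have $H_\pm=0$ in the first case and $H_\pm>0$ in the second.

Suppose first that $\beta_+>\beta_-$. If $4\beta_-<s^2<4\beta_+$, then $h<0$ on $\gamma_s$. On $\gamma_0$ we have $H_\pm=\eps^3(\frac23\beta_\pm^{-1/2}+o(1))$, and so $h>0$. This gives three rays with signs $-,+,-$. If $\beta_+<\beta_-$, the signs are reversed.

Now suppose that $\beta_+=\beta_-=\beta$, which by~\eqref{beta} means $\int\phi j^3=0$. Let $m\ge3$ be the order of vanishing of $(U_--U_+)(X,\cdot)$ at $0$. It does not depend on $X$, because the flow of~\eqref{foc} is locally biholomorphic and transports both curves. If $m=\infty$, then $P_-=P_+$ wherever the roots in~\eqref{root} are nonreal. By~\eqref{dG}, $G$ would then be constant on a nonempty open subset of $\Lambda$, contrary to Theorem~\ref{t:G}. So $m<\infty$, and $U_--U_+=p^m(c_0+o(1))$ as $(X,p)\to(\xi,0)$, with $c_0\in\R\setminus\{0\}$.

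Take $s=2\sqrt\beta\cos\theta$ with $0<\theta<\pi$. Then $p_\pm/\eps$ converges to the simple critical point $\beta^{-1/2}\eu^{-\iu\theta}$ of the limit in~\eqref{scal}. The two rescaled functions in~\eqref{scal} differ by $\eps^{m-2}(\frac{c_0}{m+1}\eta^{m+1}+o(1))$. Hence their critical points differ by $O(\eps^{m-2})$, and this shift changes the critical values only by $O(\eps^{2m-4})=o(\eps^{m-2})$. By~\eqref{Phi},
\[
h(\gamma_s(\eps))=-\frac{c_0\,\eps^{m+1}}{(m+1)\beta^{(m+1)/2}}\big(\sin((m+1)\theta)+o(1)\big).
\]
We obtain $m+1\ge4$ rays of alternating sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pulse}]
Take $n$ positive pulses of Morse index one, no two of which are translates of each other. By Lemma~\ref{l:nd}, their intervals, together with all translates of these, are pairwise disjoint. So we may arrange that $I_1<\dots<I_n<I_1+T$. By Lemmas~\ref{l:nd} and~\ref{l:deg}, each interval carries a negative ray followed by a positive one. Lemma~\ref{l:count} gives $n\le N$.

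Let $N=1$. Then the ground state $\phi$ is the only pulse of Morse index one. Assume that $Lj=0$ with $j\ne0$. From $L\phi=-4\phi^3$ we get $\int\phi^3j=0$. Put $A_k=\int\phi^{4-k}j^k$. The equations for $\phi$ and $j$ yield
\[
\mathcal R(\phi+tj)=\frac{(2A_0+6A_2t^2)^2}{A_0+6A_2t^2+4A_3t^3+A_4t^4}=4A_0-16A_3t^3+O(t^4).
\]
Since $\phi$ minimizes~\eqref{quot}, we have $A_3=0$. Lemma~\ref{l:deg} then provides four rays of alternating sign, so $N\ge2$ by Lemma~\ref{l:count}. This contradiction proves nondegeneracy.

Under (H2), the pulse $\phi(-\,\cdot)$ is a translate of $\phi$ by uniqueness. So we may assume that $\phi$ is symmetric about $0$ or about $T/2$. The interval $I_\phi$ has the same center, and its length lies in $(0,T)$. In the second case, $\xi_+\in(0,T/2)$ would carry a negative ray, which is excluded by Theorem~\ref{t:G}.
\end{proof}

\section{Applications}\label{s:app}

\subsection{The Allen-Cahn equation}

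Consider $\partial_tw=\partial_x^2w-W(x)w-2w^3$. Its linearization about a front is $-L$. By~\cite[Theorem~3.1 and Corollary~6.1]{BdR}, nondegenerate fronts with matching end states can be concatenated at distances $nT$, for large $n$, and the spectrum of the resulting multifront lies strictly in the left half-plane if this holds for each constituent. The a-priori spectral bound required there follows from self-adjointness. Applying this to $\psi$ and $-\psi$, with $\psi$ from Theorem~\ref{t:front}, we obtain the following.

\begin{Corollary}
Assume {\upshape(H1)}, $\lambda_0<0$ and $N=1$. Up to translation by multiples of $T$, there is exactly one spectrally stable front $\psi$. For each $M\geq2$ and all large $n$, there is a spectrally stable stationary $M$-front near the concatenation of $\psi,-\psi,\psi,\dots$ at distances $nT$.
\end{Corollary}

\subsection{The Gross-Pitaevskii equation}

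Let $V\in C^1(\R)$ be $T$-periodic with $N(V)=1$, for instance $V(x)=V_0\cos x$ with any $V_0\ne0$. Consider
\begin{align}\label{GP}
\iu\partial_t\Psi=-\partial_x^2\Psi+V(x)\Psi+2\kappa|\Psi|^2\Psi,\qquad\kappa\in\{\pm1\}.
\end{align}
Real profiles $u$ of standing waves $\eu^{\iu\omega t}u$ solve~\eqref{def} or~\eqref{foc} with $W=V+\omega$. We have $\lambda_0=\omega-\omega_0$, where $-\omega_0$ is the bottom of the spectrum of $-\partial_x^2+V$. The linearization of~\eqref{GP} is $(p,q)\mapsto(L_-q,-Lp)$, with $L_-=-\partial_x^2+W+2\kappa u^2$.

\begin{Corollary}\label{c:GP}
Let $\kappa=-1$. Then the following assertions hold.
\begin{enumerate}
\item The positive ground states are the lattice translates of a real-analytic curve $\phi_\omega\in H^2(\R)$, $\omega\in(\omega_0,\infty)$.
\item Every other positive pulse is spectrally unstable. Under {\upshape(H2)}, this includes all positive pulses which are symmetric about $T/2$.
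\item For every $M>0$ there is $\omega$ with $\|\phi_\omega\|_{L^2}^2=M$ such that $\{\eu^{\iu\theta}\phi_\omega:\theta\in\R\}$ is stable in $H^1(\R)$.
\item The slope $\partial_\omega\|\phi_\omega\|_{L^2}^2$ vanishes only on a discrete set. For all but countably many $M$, it is positive at the frequency chosen in assertion~3.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Theorem~\ref{t:pulse}, the ground state continues analytically in $\omega$. The continuation has Morse index one, so it is again a ground state. By uniqueness, the local curves can be joined to a global one.

Any other positive pulse has $L_-\ge0$ and Morse index at least two. By the criterion of Jones and Grillakis~\cite{Jon,Gri}, the linearization then has a positive eigenvalue.

Let $e(M)$ be the infimum of $\int(|\Psi'|^2+V|\Psi|^2-|\Psi|^4)$ at mass $M$. Multiplying the periodic band-edge eigenfunction by an envelope of width $1/\eps$ gives a test function with energy at most $-\omega_0M+C\eps^2-c\eps$. So $e(M)<-\omega_0M$. This excludes vanishing of minimizing sequences, and implies $e(\theta M)<\theta e(M)$ for $\theta>1$. By concentration compactness, minimizing sequences are precompact up to lattice translations, and the set of minimizers is stable~\cite{CL}. Up to a phase, a minimizer is a positive pulse $\phi$ of Morse index one, with $\omega M=\int\phi^4-e(M)>\omega_0M$. So it is a translate of $\phi_\omega$. In particular, the analytic function $\omega\mapsto\|\phi_\omega\|^2_{L^2}$ takes all positive values, and its critical points are discrete. By compactness, only finitely many frequencies occur among the minimizers of mass $M$. The phase orbits of the minimizers are therefore uniformly separated, and each is stable on its own.

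At a minimizer we have $L\ge0$ on $\phi_\omega^\perp$. Also $L\partial_\omega\phi_\omega=-\phi_\omega$. If the slope were negative, then $\partial_\omega\phi_\omega$ would span an $L$-orthogonal complement of $\phi_\omega^\perp$ on which $L$ is positive. This would give $L\geq0$, which is false. The last assertion follows.
\end{proof}

\begin{Remark}
Hypothesis (GP) of~\cite{BdR} asks for a nondegenerate pulse of Morse index one with $L_-\ge0$ and nonzero slope. By Corollary~\ref{c:GP}, it holds at every depth for all $\omega>\omega_0$ outside a discrete set. If the slope is positive, the soliton trains of large period built from $\phi_\omega$ are orbitally stable against co-periodic perturbations~\cite[\S8.3.2]{BdR}.
\end{Remark}

For small localized potentials, the instability in the next result was found in~\cite{PK}.

\begin{Corollary}
Let $\kappa=1$ and $\omega<\omega_0$. Of the two black solitons provided by Theorem~\ref{t:front}, the one of Morse index zero is spectrally unstable.
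\end{Corollary}

\begin{proof}
We have $L_-\psi=0$. So the form of $L_-$, evaluated at $|\psi|\chi(\cdot/R)$ with a cut-off function $\chi$ equal to $1$ near $0$, tends to zero as $R\to\infty$. If $L_-$ were nonnegative, then $|\psi|$ would be a weak solution by the Cauchy-Schwarz inequality. This is impossible, since $\psi$ has a simple zero. So the bottom of the spectrum of $A(\lambda)=L_-+\lambda^2L^{-1}$ is negative at $\lambda=0$. Since $L$ is positive definite, $A(\lambda)\ge2\lambda-4\|\psi\|_{L^\infty}^2$. By continuity, $0$ lies in the spectrum of $A(\lambda)$ for some $\lambda>0$. If $q_n$ is an associated Weyl sequence, then $(-\lambda L^{-1}q_n,q_n)$ is one for the linearization at $\lambda$.
\end{proof}

\subsection{The parametrically forced pendulum}

Finally, we consider
\begin{align}\label{pend}
w''+\rho(x)^2\sin w=0 .
\end{align}
Here a \emph{front} is an increasing solution connecting $-\pi$ to $\pi$, and $L=-\partial_x^2-\rho^2\cos w$. Fronts are the primary homoclinic orbits of the pendulum. They are also the pinned kinks of the sine-Gordon equation with coefficient $\rho^2$.

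\begin{Theorem}
Let $\rho\in C^2(\R)$ be positive, $T$-periodic and nonconstant. The sum of the multiplicities of the fronts of~\eqref{pend} with zero in $[0,T)$ is at most $2N(\rho)$. If $N(\rho)=1$, there are exactly two such fronts. Both are transverse, and their Morse indices are zero and one. This applies to $\rho^2=1+\mu\cos(x/\eps)$ for all $0<|\mu|<1$ and $\eps>0$.
\end{Theorem}

\begin{proof}
We take $v=\pi$, $Q=\{0\le\Re z\le\pi,\ \Im z\ge0\}$ and $\ell[w]=\frac12w'^2+2\rho^2\cos^2\frac w2$. A solution $w=a+\iu b$ on $[X,\infty)$ is now admissible if it takes values in $Q$ and converges to $\pi$. We establish the analogues of Theorem~\ref{t:half} and of~\eqref{key}.

\emph{A-priori bounds.} With $\alpha=\pi-a$ and $\rho_0=\min\rho$, we have
\[
\alpha''=\rho^2\sin\alpha\cosh b\ge\rho_0^2\sin\alpha,\qquad b''=\rho^2\cos\alpha\sinh b .
\]
So $\alpha$ is convex and nonincreasing, and $a>0$ on $(X,\infty)$. Multiplying by $\alpha'$ and integrating gives $\alpha'\le-2\rho_0\sin\frac\alpha2$, and hence $\tan\frac\alpha4\le\eu^{-\rho_0(x-X)}$. Thus $\cos\alpha\ge\frac12$ for $x\ge X+t_1$, with $t_1$ uniform. The same argument then gives $\tanh\frac b4\le\eu^{-\rho_0(x-X-t_1)/\sqrt2}$. Hence $w-\pi$ and $w'$ decay exponentially on $[X+t_1+1,\infty)$, with uniform constants.

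Put $s=\sin\frac w2$, $\tau=\tan\frac{\pi-w}4$, $k=\rho'/\rho$ and $B=w'-2\rho\cos\frac w2$. On $Q$ we have $\Re s\ge0$ and $|\tau|\le1$. Using $(1+s)\tau=\cos\frac w2$ and $\tau'=-w'/(2+2s)$, we find that $\tilde B=B-2k\tau$ satisfies
\[
\tilde B'=\Big(\rho s+\frac k{1+s}\Big)\tilde B+2\tau\Big(\frac{k^2}{1+s}-k'\Big).
\]
So $|\tilde B|'\ge-C|\tilde B|-C$. Integrating backwards from $X+t_1+1$ yields $|B|\le C$ on $[X,\infty)$. Moreover,
\begin{align}\label{bp}
b'=\Im B-2\rho\sin\tfrac a2\sinh\tfrac b2\le C .
\end{align}
Thus admissible solutions with data in a compact set form a compact set.

\emph{Uniqueness and existence.} The difference $d$ of two admissible solutions with the same data solves $d''+\rho^2\Theta d=0$, where $\Theta=\int_0^1\cos(\theta w_1+(1-\theta)w_2)\,\de\theta$. Since $Q$ is convex and $\Im\cos w=-\sin a\sinh b$, we have $\Im\Theta<0$ on $(X,\infty)$, unless $a_1\equiv a_2\equiv\pi$ or $b_1\equiv b_2\equiv0$. In the first exceptional case $\Theta\le-1$. In the second, $\Theta<\int_0^1\cos(\theta a_1)\,\de\theta=\sin(a_1)/a_1$, and the Dirichlet operator $-\partial_x^2-\rho^2\sin(a_1)/a_1$ is nonnegative because it has the positive solution $a_1$. In all cases, testing with $\bar d$ gives $d=0$.

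The same argument with $\Theta=\cos w$ shows that $j(X)\ne0$, and that the Dirichlet realization of $L$ is positive definite if $w$ is real. The continuation in the proof of Theorem~\ref{t:half} now applies. The signs of $\alpha$ and $b$ persist, since both are decaying solutions of linear equations as in Lemma~\ref{l:SL}, and $\inf a>0$ if $\Re z>0$. So the conclusions of Theorem~\ref{t:half} hold. By concavity of $a$, we have $\sigma_\pm>0$ everywhere.

\emph{Boundary values at infinity.} From $\ell[w]=\frac12B^2+(4\rho s)'-4\rho's$ we obtain
\[
H_+(X,r)=4\rho(X)\sinh\tfrac r2-\int_X^\infty\big(\tfrac12\Im (B^2)-4\rho'\Im s\big)\de x .
\]
The function $y=\eu^{\iu w/2}$ satisfies $|y|\le1$, $y(X)=\eu^{-r/2}$ and $y'=\frac\iu2\rho(1+y^2)+\frac\iu2By$. Let $X_n\to X$ and $r_n\to\infty$. Every limit function satisfies $y(X+t)=\frac\iu2\rho(X)t+O(t^2)$. Together with~\eqref{bp}, this shows that a subsequence of the $w_n$ converges in $C^1_{\mathrm{loc}}(X,\infty)$, and that the limit has $a=2\arg y\to\pi$ as $t\downarrow0$. By monotonicity, $a\equiv\pi$ in the limit. There $B$ is imaginary and $s$ is real. So $\int\Im (B_n^2)\to0$, and the positive measures $a_n'\,\de x$, which have mass $\pi$, concentrate at $X$. Finally,
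\[
a'-2\rho\Im s=\Re B+2\rho\,\eu^{-b/2}\cos\tfrac a2
\]
is uniformly bounded along the sequence, has uniform exponential tails, and tends to zero pointwise. Hence $\int4\rho'\Im s_n\to2\pi k(X)$. By reflection,
\[
h(X,r)\to-4\pi\rho'(X)/\rho(X)\qquad\text{uniformly as }r\to\infty .
\]

Identities~\eqref{H} and~\eqref{dG} do not depend on the form of the nonlinearity. So the proofs of assertions~2 and~3 of Theorem~\ref{t:G}, of Lemma~\ref{l:count}, and of the count and the index formula in Theorem~\ref{t:front} apply, with $-\rho'$ in place of $W'$.
\end{proof}

\appendix

\section{Sturm-Liouville theory}\label{s:SL}

We use the following standard facts from oscillation theory, see~\cite{Wei}.

\begin{Lemma}\label{l:SL}
Let $U$ be real, bounded and continuous, and let $D$ be the Dirichlet realization of $-\partial_x^2+U$ on $(X,\infty)$.
\begin{enumerate}
\item If $y''=Uy$ has a solution which is positive on $(X,\infty)$, then $D\ge0$.
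\item Let $U$ converge exponentially at $+\infty$ to a periodic function $U_0$ for which $-\partial_x^2+U_0$ is positive definite. Then $y''=Uy$ has a nontrivial decaying solution $j$, unique up to a factor. The essential spectrum of $D$ is positive, the number of negative eigenvalues of $D$ is the number of zeros of $j$ in $(X,\infty)$, and $D$ has a kernel precisely if $j(X)=0$. In particular, $D$ is positive definite if and only if $j$ has no zero in $[X,\infty)$.
\item If the assumption in~2 holds at both $\pm\infty$, then the number of negative eigenvalues of $-\partial_x^2+U$ on $L^2(\R)$ is the number of zeros of $j$ in $\R$.
\end{enumerate}
\end{Lemma}

\begin{thebibliography}{99}
\small

\bibitem{BFGS} I.~Baldom\'a, E.~Fontich, M.~Guardia, and T.~M. Seara. Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results. \emph{J. Differential Equations} 253, 2012.

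\bibitem{BDK} R.~Bastiaansen, A.~Doelman, and T.~J. Kaper. Multi-front dynamics in spatially inhomogeneous Allen-Cahn equations. arXiv:2501.16195.

\bibitem{BdR} L.~Bengel and B.~de Rijk. Multiple front and pulse solutions in spatially periodic systems. arXiv:2502.02467.

\bibitem{BHR} H.~Berestycki, F.~Hamel, and L.~Roques. Analysis of the periodically fragmented environment model: I -- Species persistence. \emph{J. Math. Biol.} 51, 2005.

\bibitem{Bie} B.~Bieganowski. Monotonicity and breakdown of the ground state level for periodic Schr\"odinger equations with competing nonlinearities. arXiv:2612.46571.

\bibitem{CL} T.~Cazenave and P.-L. Lions. Orbital stability of standing waves for some nonlinear Schr\"odinger equations. \emph{Comm. Math. Phys.} 85, 1982.

\bibitem{CZR} V.~Coti Zelati and P.~H. Rabinowitz. Homoclinic orbits for second order Hamiltonian systems possessing superquadratic potentials. \emph{J. Amer. Math. Soc.} 4, 1991.

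\bibitem{FIK} N.~Fukaya, M.~Ikeda, and H.~Kikuchi. Stability of standing waves for all frequencies to nonlinear Schr\"odinger equations with potentials in one dimension. arXiv:2509.23016.

\bibitem{GL} V.~G. Gelfreich and V.~F. Lazutkin. Splitting of separatrices: perturbation theory and exponential smallness. \emph{Russian Math. Surveys} 56, 2001.

\bibitem{Gri} M.~Grillakis. Linearized instability for nonlinear Schr\"odinger and Klein-Gordon equations. \emph{Comm. Pure Appl. Math.} 41, 1988.

\bibitem{Gul} A.~Gulkanov. Asymptotics of separatrix splitting in Gallavotti's problem. arXiv:2611.40132.

\bibitem{HAY} G.~Hwang, T.~R. Akylas, and J.~Yang. Gap solitons and their linear stability in one-dimensional periodic media. \emph{Phys. D} 240, 2011.

\bibitem{IW} B.~Ilan and M.~I. Weinstein. Band-edge solitons, nonlinear Schr\"odinger/Gross-Pitaevskii equations, and effective media. \emph{Multiscale Model. Simul.} 8, 2010.

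\bibitem{Jon} C.~K.~R.~T. Jones. Instability of standing waves for non-linear Schr\"odinger-type equations. \emph{Ergodic Theory Dynam. Systems} 8$^*$, 1988.

\bibitem{Kar} S.~Karlin. \emph{Total Positivity}. Stanford University Press, 1968.

\bibitem{MST} J.~B. McLeod, C.~A. Stuart, and W.~C. Troy. Stability of standing waves for some nonlinear Schr\"odinger equations. \emph{Differential Integral Equations} 16, 2003.

\bibitem{MNT} P.~Montecchiari, M.~Nolasco, and S.~Terracini. A global condition for periodic Duffing-like equations. \emph{Trans. Amer. Math. Soc.} 351, 1999.

\bibitem{Oh} Y.-G. Oh. Stability of semiclassical bound states of nonlinear Schr\"odinger equations with potentials. \emph{Comm. Math. Phys.} 121, 1989.

\bibitem{Pan} A.~Pankov. Periodic nonlinear Schr\"odinger equation with application to photonic crystals. \emph{Milan J. Math.} 73, 2005.

\bibitem{Pel} D.~E. Pelinovsky. \emph{Localization in Periodic Potentials}. Cambridge University Press, 2011.

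\bibitem{PK} D.~E. Pelinovsky and P.~G. Kevrekidis. Dark solitons in external potentials. \emph{Z. Angew. Math. Phys.} 59, 2008.

\bibitem{PSK} D.~E. Pelinovsky, A.~A. Sukhorukov, and Yu.~S. Kivshar. Bifurcations and stability of gap solitons in periodic potentials. \emph{Phys. Rev. E} 70, 2004.

\bibitem{Sau} D.~Sauzin. A new method for measuring the splitting of invariant manifolds. \emph{Ann. Sci. \'Ecole Norm. Sup.} 34, 2001.

\bibitem{TK} P.~J. Torres and V.~V. Konotop. On the existence of dark solitons in a cubic-quintic nonlinear Schr\"odinger equation with a periodic potential. \emph{Comm. Math. Phys.} 282, 2008.

\bibitem{Wei} J.~Weidmann. \emph{Spectral Theory of Ordinary Differential Operators}. Lecture Notes in Math. 1258, Springer, 1987.

\end{thebibliography}

\end{document}
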